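\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\llpair}{\bar\ell\ell}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mom}[1]{\langle #1\rangle_g}

\title{Bounding Charm Rescattering in $B\to K\bar\ell\ell$\\ with the Gluon Content of the Kaon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charm rescattering could imitate the shift $\Delta C_9\approx-1$ favored by $b\to s\llpair$ data. Hadronic models put it at $8$--$10\%$ of the Standard Model (SM) value of $C_9$, or up to $20\%$ if phases are tuned. We derive two inequalities for $B\to K\llpair$ that cover all intermediate states and need no such model. The first is exact in QCD. It bounds the absorptive part by the $b\to c\bar cs$ width and the longitudinal charm structure function of the kaon. The second holds at leading order in the gluon coupling to the charm loop. It bounds the real and imaginary parts together by the gluon distribution of the kaon. With lattice moments of this distribution, the non-perturbative rescattering term obeys $|\Delta C_9|\lesssim0.09$--$0.17$ for $q^2=0$--$4~{\rm GeV}^2$, which is $2$--$4\%$ of $C_9^{\rm SM}$. Including its local subtraction term, the bound is $0.24$--$0.37$.
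\end{abstract}

\section{Introduction}

Rare $b\to s\llpair$ decays probe short-distance (SD) physics only as far as the accompanying charm loops are under control. The problem is most pressing at low dilepton mass $q^2$, where the comparison with the SM is most precise.

The measured $B\to K^{(*)}\bar\mu\mu$ distributions~\cite{LHCb} prefer a shift $\Delta C_9\approx-1$, with no established dependence on $q^2$ or helicity~\cite{fits}. On the theory side, it has been argued that long-distance (LD) rescattering of charmed mesons, such as $B\to DD_s^*\to K\gamma^*$, could produce the same pattern~\cite{Ciuchini}.

To fix the notation, we write ${\mathcal L}_{\rm eff}=(4G_F/\sqrt2)\,V\sum_iC_i\cQ_i+{\rm h.c.}$, with $V=V_{tb}V_{ts}^*\simeq-V_{cb}V_{cs}^*$ and
\begin{gather}
\cQ_1=(\bar s^\alpha_L\gamma_\mu c_L^\beta)(\bar c_L^\beta\gamma^\mu b_L^\alpha)\,,\qquad
\cQ_2=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L)\,,\nonumber\\
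\cQ_9=\frac{e^2}{16\pi^2}(\bar s_L\gamma_\mu b_L)(\bar\ell\gamma^\mu\ell)\,.
\end{gather}
We set $\cO=C_1\cQ_1+C_2\cQ_2$ and $j^\mu=e_c\,\bar c\gamma^\mu c$, with $e_c=2/3$. By current conservation, the charm loop in $B(P)\to K(p)\gamma^*(q)$ is a shift of $C_9$:
\be
\cH^\mu=i\!\int\! d^4y\,e^{iqy}\langle K|T\{j^\mu(y)\,\cO(0)\}|B\rangle
=-\frac{f_+(q^2)\,\Delta C_9(q^2)}{16\pi^2}\left[q^2p^\mu-(p\cdot q)\,q^\mu\right],
\label{eq:H}
\ee
where $f_+$ is the $B\to K$ vector form factor.

The perturbative part of $\cH^\mu$ is known to two loops~\cite{BFS,AGV}. The one-gluon correction was written as a light-ray operator in~\cite{KMPW}. Sum rules with $B$-meson distribution amplitudes find its matrix element to be small~\cite{KMPW,GvDV}, and a calculation with kaon distribution amplitudes finds zero through twist four~\cite{MM}. None of these sum-rule results displays the cut due to on-shell $c\bar cs\bar d$ states. The anomalous thresholds associated with this cut were studied in~\cite{anom}, and their partonic counterparts were identified in~\cite{HKM}.

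The size of the rescattering was estimated by Isidori, Polonsky and Tinari~\cite{IPT1} (see also~\cite{Tinari}) from triangle diagrams with $DD_s^*$ and $D^*D_s$ mesons. Their calculation needs a model form factor for hard kaon emission, a prescription for an ultraviolet divergence, and a multiplicity factor for the other channels. It gives $|\Delta C_9|\le0.33$, quoted as $8$--$10\%$ of $C_9^{\rm SM}$. After adding dipole couplings, the same authors find about $5\%$ for generic phases and up to $20\%$ for tuned ones~\cite{IPT2}. The issue is regarded as unsettled~\cite{ACLM}.

Here we replace these estimates by inequalities. The starting observation is that the second step of the rescattering, $X_{c\bar c}\to K\gamma^*$, is the inverse of charm electroproduction on a kaon. That process requires a gluon carrying a large fraction of the kaon momentum, and such gluons are rare. We first use this fact to bound the absorptive part exactly, Eq.~(\ref{eq:exact}). We then obtain a stronger bound on the complex amplitude at the one-gluon level, Eq.~(\ref{eq:master}). No dispersion relation in $q^2$ is used, so anomalous thresholds need no separate treatment.

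The tools are standard. Absorptive parts of rare decays have long been bounded through unitarity~\cite{MdRS}, and our second argument follows the logic of the positivity bounds on generalized parton distributions~\cite{GPD}. To our knowledge, the link between the charm loop and the parton content of the kaon is new.

\section{An exact bound on the absorptive part}
\label{sec:exact}

Let $0\le q^2<m_{J/\psi}^2$, and write the time-ordered product in (\ref{eq:H}) as $\theta(y^0)[j^\mu,\cO]+\cO j^\mu$. The ordering $\cO j^\mu$ has a vanishing Fourier transform, because it requires a $b$-flavored state of momentum $P-q=p$. No axial vector can be built from $p$ and $q$, so only the parity-even part $\cO_+$ of $\cO$ contributes.

Choose the phases of the states so that $f_+$ is real. Then $PT$ invariance implies that $C^\mu(y)=\langle K|[j^\mu(y),\cO_+(0)]|B\rangle$ obeys $C^\mu(y)=C^\mu(-y)^*$. It follows that
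\be
{\rm Im}\,\cH^\mu=\frac12\int d^4y\,e^{iqy}C^\mu(y)
=\frac12\sum_X(2\pi)^4\delta^4(P-p_X)\,\langle K|j^\mu|X\rangle\langle X|\cO_+|B\rangle\,.
\label{eq:unit}
\ee
The rescattering states are the $X$ that contain a $c\bar c$ pair. The others are OZI suppressed.

We contract (\ref{eq:unit}) with $p_\mu$ and define $\nu^2=(p\cdot q)^2-q^2m_K^2=m_B^2|\bm p|^2$, where $\bm p$ is the kaon momentum in the $B$ rest frame. Grouping the states into channels $i$ gives ${\rm Im}\,\Delta C_9=\sum_i\rho_i$, with
\be
\rho_i=\frac{8\pi^2}{f_+\nu^2}\sum_{X\in i}(2\pi)^4\delta^4(P-p_X)\,\langle K|p\cdot j|X\rangle\langle X|\cO_+|B\rangle\,.
\ee
This is a scalar product of two vectors whose norms are observables:
\begin{align}
\sum_{X\in i}(2\pi)^4\delta^4(P-p_X)\,|\langle X|\cO_+|B\rangle|^2&=\frac{m_B\,\Gamma_i^+}{4G_F^2|V|^2}\,,\\
\sum_{X\in i}(2\pi)^4\delta^4(p+q-p_X)\,|\langle X|p\cdot j|K\rangle|^2&\equiv4\pi\nu^3\,\hat F_{L,i}\,.
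\end{align}
Here $\Gamma_i^+$ is the parity-conserving width of $B\to i$. Up to kaon-mass corrections, $\hat F_L=\sum_i\hat F_{L,i}$ equals $F_L^{c}/q^4$, where $F_L^c$ is the longitudinal charm structure function of the kaon at hadronic mass $m_B$. It is finite at $q^2=0$.

We apply the Cauchy--Schwarz inequality within each channel, and then to the sum over channels. For any set $\mathcal S$ of channels this gives
\be
\boxed{\;\sum_{i\in\mathcal S}|\rho_i|\le\frac{8\pi^2}{f_+}
\left[\frac{\pi\,\hat F_L\,\sum_{i\in\mathcal S}\Gamma_i^+}{G_F^2|V|^2\,|\bm p|}\right]^{1/2}.\;}
\label{eq:exact}
\ee
The left-hand side is the sum with all phases aligned, which is the quantity that the multiplicity factor of~\cite{IPT1,IPT2} is meant to estimate. Note also that $\sum_i\rho_i$ is real, whatever the strong phases of the individual channels. The complete absorptive part therefore does not interfere with a real $C_9$.

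Only inclusive quantities remain to be evaluated. The difference between the parity-conserving and parity-violating inclusive widths is an interference of left- and right-handed strange quarks. It vanishes for $m_s\to0$ at leading power in $1/m_b$, so $\sum_i\Gamma_i^+=\frac12\Gamma(b\to c\bar cs)$.

At leading order, $F_L^c$ is given by photon--gluon fusion~\cite{PGF}. The Born expression is analytic in $q^2<4m_c^2$. From now on we set $m_K=m_s=0$ and $S=2p\cdot q=m_B^2-q^2$. Then
\begin{gather}
\hat F_L=\frac{2\alpha_se_c^2}{\pi}\int dx\,g(x)\,\frac{\hat s\,\varphi(\beta)}{(\hat s-q^2)^3}\,,\label{eq:FL}\\
\hat s=q^2+xS\,,\qquad \beta=\sqrt{1-4m_c^2/\hat s}\,,\qquad
\varphi(\beta)=\beta-(1-\beta^2)\,{\rm artanh}\,\beta\,.\nonumber
\end{gather}
Here $g(x)$ is the gluon distribution of the kaon, and the integral starts at $x_0=(4m_c^2-q^2)/S$.

We define $\mom{x^n}=\int_0^1dx\,x^ng(x)$, $r=\hat s/4m_c^2$ and $t=q^2/4m_c^2$. Inserting $1=x^3S^3/(\hat s-q^2)^3$ in (\ref{eq:FL}) removes the need to know the shape of $g$:
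\be
\hat F_L\le\frac{2\alpha_se_c^2}{\pi}\,\frac{S^3\,\Phi(t)}{(4m_c^2)^5}\,\mom{x^3}\,,
\qquad \Phi(t)=\max_{r>1}\frac{r\,\varphi}{(r-t)^6}\,.
\label{eq:FLmom}
\ee

\section{The charm loop with a gluon emitted into the kaon}
\label{sec:vertex}

To reach the real part, we integrate out the charm quark as in~\cite{KMPW} and keep one gluon attached to the loop. We work in the $B$ rest frame with $a^\pm=a^0\pm a^3$, so that $p^+=S/m_B$, $q^-=m_B$ and $q^+=q^2/m_B$. The gluon has $k^+=xp^+$, and we write $\bar x=1-x$.

A gluon absorbed from the $B$ meson has $x<0$. It cannot put the charm pair on shell, and its contribution is the one computed in~\cite{KMPW,GvDV}. Rescattering requires an emitted gluon, $0<x<1$.

We separate scales by the invariant mass of the emitted $sg$ pair. Pairs heavier than a scale $M$ are treated perturbatively and belong to the two-loop matrix element. The non-perturbative region is
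\be
k_\perp^2<x\bar xM^2\,.
\label{eq:cut}
\ee
In this region we expand the vertex through first order in $k_\perp$. The minus component of the gluon momentum enters the loop through $k^2\lesssim xM^2$ and $k^-q^+\lesssim q^2M^2/S$, which are of second order. The vertex can therefore be evaluated for an on-shell gluon, and it acts at a single light-front time.

After a Fierz transformation, the only part of $\cO$ that survives the color trace and Furry's theorem is
\be
\cO\supset-C_2\,J^a_\mu\;\bar c\gamma^\mu\gamma_5T^ac\,,\qquad J_\mu^a=\bar s_L\gamma_\mu T^ab_L\,.
\ee
The loop is thus the triangle of Rosenberg and Adler~\cite{VVA}. Let $\varepsilon$ be the conjugate polarization vector of the gluon, and let $\epsilon(a,b,c,d)=\epsilon_{\mu\nu\rho\sigma}a^\mu b^\nu c^\rho d^\sigma$. Up to an overall phase, the vertex that contributes to $p\cdot\cH$ is $C_2e_cg_sR/(32\pi^4)$, where
\begin{align}
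R={}&(k\cdot q\,A_3+q^2A_4)\,\epsilon(k,\varepsilon,p,J)+k\cdot q\,A_6\,\epsilon(q,\varepsilon,p,J)\nonumber\\
&+(k\cdot p\,A_3+q\cdot p\,A_4)\,\epsilon(k,q,\varepsilon,J)+q\cdot\varepsilon\,A_6\,\epsilon(k,q,p,J)\,.
\label{eq:R}
\end{align}
The coefficients are $A_3=-A_6=16\pi^2F_P$ and $A_4=16\pi^2F_\Sigma$, with $F_\Sigma=F+F_P$ and
\be
\{F,\,F_P\}=\int_0^1 d^3\alpha\;\delta\Big(1-\sum_i\alpha_i\Big)\,
\frac{\{\alpha_1\alpha_3,\ \alpha_1\alpha_2\}}{m_c^2-\alpha_1\alpha_3\,q^2-\alpha_1\alpha_2\,\hat s-i0}\,.
\ee
Here $\hat s=(q+k)^2=q^2+xS$, as in (\ref{eq:FL}).

The discontinuities of these integrals are
\be
{\rm Im}\,F=\frac{\pi\hat s\,\varphi(\beta)}{2(\hat s-q^2)^2}\,,\qquad
{\rm Im}\,F_\Sigma=\frac{\pi\beta}{2(\hat s-q^2)}\,.
\ee
Both functions are regular at $\hat s=q^2$ and vanish at infinity, which fixes them completely:
\be
4m_c^2F_\Sigma=\frac{c_t-c_r}{r-t}\,,\qquad
4m_c^2F=\frac{\frac12(r-t)+r\,(c_t-c_r)-\frac12(\theta_r^2-\theta_t^2)}{(r-t)^2}\,.
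\label{eq:closed}
\ee
We have defined $\theta_r=\arcsin\sqrt r$ and $c_r=\theta_r\cot\theta_r$, with $\theta_r=\pi/2+i\,{\rm artanh}\,\beta$ for $r>1$. At $x=0$ one has $F_\Sigma=2F$, and $F=1/(24m_c^2)$ if also $q^2=0$.

We now use the Schouten identity for the five vectors $k,q,\varepsilon,p,J$, contracted once with $k$ and once with $q$:
\begin{align}
k\cdot q\,\epsilon(k,\varepsilon,p,J)+k\cdot p\,\epsilon(k,q,\varepsilon,J)&=k\cdot J\,\epsilon(k,q,\varepsilon,p)\,,\nonumber\\
k\cdot q\,\epsilon(q,\varepsilon,p,J)+q\cdot\varepsilon\,\epsilon(k,q,p,J)&=\epsilon(k,\varepsilon,w,J)-q\cdot J\,\epsilon(k,q,\varepsilon,p)\,,
\end{align}
where $w=q^2p-(p\cdot q)q$. Equation~(\ref{eq:R}) becomes
\be
\frac{R}{16\pi^2}=F\,\epsilon(k,\varepsilon,w,J)-F_P\,(k+q)\cdot J\;\epsilon(k,\varepsilon,q,p)\,.
\ee

For a gluon of helicity $\lambda$, self-duality gives $\epsilon(k,\varepsilon,a,b)=\pm i\,[(k\cdot a)(\varepsilon\cdot b)-(k\cdot b)(\varepsilon\cdot a)]$. We choose the gauge $\varepsilon^+=0$ and set $\kappa=\bm\varepsilon_\perp\cdot\bm k_\perp$, so that $\varepsilon\cdot p=\kappa/x$. To the required order,
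\be
k\cdot w=-x\,(p\cdot q)^2\,,\qquad k\cdot q=x\,p\cdot q\,,\qquad (k+q)\cdot J=(p\cdot q)\,J^+/p^+\,.
\ee
The products $(k\cdot J)(\varepsilon\cdot w)$ and $(k\cdot p)(\varepsilon\cdot q)$ are of higher order, since $J^-=O(k_\perp)$ for an energetic strange quark. Hence $R=\mp16\pi^2i\,(p\cdot q)^2\,{\mathcal V}_\lambda$, with
\be
{\mathcal V}^a_\lambda=xF\,\varepsilon\cdot J^a+F_P\,\frac{\kappa}{p^+}\,J^{a+}\,.
\label{eq:V}
\ee

Comparing with $p\cdot\cH=f_+\Delta C_9\,(p\cdot q)^2/16\pi^2$, we find the emission amplitude
\be
f_+\,\Delta C_9^{g}=8C_2e_cg_s\sum_{\lambda,a}\eta_\lambda\int\frac{dx\,d^2k_\perp}{16\pi^3x}\,
\langle K|\,a^\dagger_{\lambda a}(k)\,{\mathcal V}^a_\lambda\,|B\rangle\,.
\label{eq:amp}
\ee
Here $|\eta_\lambda|=1$, the operator $a^\dagger_{\lambda a}$ creates a gluon, and the integral runs over (\ref{eq:cut}). The matrix element contains all interactions among the light partons, including those that bind the spectator into the kaon. For $x>x_0$ the kernel has a cut, across which the $c\bar cs\bar d$ system is on shell. This is the QCD description of the rescattering.

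We split
\be
\Delta C_9^g=\Delta C_9^{\rm loc}+\Delta C_9^{\rm resc}\,,
\ee
where the first term is obtained by freezing $F$ and $F_P$ at $x=0$. It is the emission part of the local $1/m_c^2$ operator $\bar s_L\gamma^\rho\tilde G^{\alpha\beta}b_L$ of~\cite{local}, and its kernel has no cut. The second term has the kernel
\be
F(\hat s)-F(q^2)=\frac{\hat s-q^2}{\pi}\int_{4m_c^2}^\infty\frac{ds'\;{\rm Im}\,F(s')}{(s'-q^2)(s'-\hat s-i0)}\,,
\ee
and likewise for $F_P$. It is therefore fixed by the on-shell charm states, and it contains both their absorptive and their dispersive effects. The local term plays the role of the subtraction constant that the meson loops of~\cite{IPT1} leave undetermined.

\section{Bound on the real and imaginary parts}
\label{sec:bound}

We insert in (\ref{eq:amp}) a complete set of light-front Fock states $Y$ of momentum $p-k$, with the conventions of~\cite{LB}. The states $Y$ may contain any number of partons. On the kaon side we write
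\be
a_{\lambda a}(k)|K\rangle=\sqrt{\frac{x}{\bar x}}\sum_Y\psi_{\lambda aY}(x,\bm k_\perp)\,|Y\rangle\,,\qquad
\int\frac{d^2k_\perp}{16\pi^3}\sum_{\lambda,a,Y}|\psi_{\lambda aY}|^2=g(x)\,.
\ee
The second relation is the light-front definition of the gluon distribution. The amplitude is then
\be
f_+\Delta C_9^g=8C_2e_cg_s\int\frac{dx}{\sqrt{x\bar x}}\int\frac{d^2k_\perp}{16\pi^3}
\sum_{\lambda,a,Y}\eta_\lambda\,\psi^*_{\lambda aY}\,\langle Y|{\mathcal V}_\lambda^a|B\rangle\,.
\label{eq:overlap}
\ee
We bound the two factors in turn.

The strange quark created by $\mathcal V$ has helicity $-\frac12$. In the heavy-quark limit it is the fastest parton in $Y$, because the remnants of the $B$ meson have plus momenta of order $\Lambda_{\rm QCD}$. Only states $Y$ whose fastest strange quark has this helicity can contribute. A reflection in a plane containing the kaon momentum maps them onto orthogonal states, and leaves the kaon invariant up to a sign. They therefore carry at most half of the norm. The cut (\ref{eq:cut}) can only lower the integral further, so
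\be
\int\frac{d^2k_\perp}{16\pi^3}\sum_{\text{contributing}}|\psi_{\lambda aY}|^2\le\frac12\,g(x)\,.
\label{eq:Knorm}
\ee

On the $B$ side, $\mathcal V$ replaces the $b$ quark by an $s$ quark and leaves the other constituents untouched. By completeness, the sum over $Y$ reduces to the quark-level expression
\be
\sum_{a,Y}|\langle Y|{\mathcal V}^a_\lambda|B\rangle|^2=C_F\,\bar xp^+m_B\;\frac12\sum_{h=\pm}|A_{h\lambda}|^2\,,\qquad
A_{h\lambda}=\frac{\langle s|{\mathcal V}_\lambda|b,h\rangle}{\sqrt{p_s^+p_b^+}}\,,
\label{eq:Bnorm}
\ee
where $C_F=4/3$ and color is stripped from $A_{h\lambda}$. The $b$ quark is at rest and unpolarized, up to corrections of order $\Lambda_{\rm QCD}/m_b$.

The strange quark has $p_s^+=\bar xp^+$ and transverse momentum $-\bm k_\perp$. The spinor matrix elements~\cite{LB}, in units of $\sqrt{p_s^+p_b^+}$, are as follows:
\begin{itemize}
\item With helicity flip ($h=+$): $J^+=0$, and $|\varepsilon\cdot J|=\sqrt2\,\delta_{\lambda+}$.
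\item Without helicity flip ($h=-$): $J^+=2$, and $\varepsilon\cdot J=(2\kappa/p^+)\,(1/x+\delta_{\lambda-}/\bar x)$.
\end{itemize}
Inserting these in (\ref{eq:V}) leaves three non-zero amplitudes:
\be
|A_{++}|=\sqrt2\,x|F|\,,\qquad
A_{-+}=\frac{2\kappa}{p^+}F_\Sigma\,,\qquad
A_{--}=\frac{2\kappa}{p^+}\Big(F_\Sigma+\frac{x}{\bar x}F\Big)\,.
\ee
The last two are formally suppressed by $k_\perp/p^+$. We keep them because $F_\Sigma$ has an $S$-wave threshold and is numerically larger than $F$.

Using $|\kappa|^2=k_\perp^2/2$ and integrating over (\ref{eq:cut}), we obtain
\begin{gather}
\int d^2k_\perp\,\frac12\sum_{h,\lambda}|A_{h\lambda}|^2=\pi M^2x^2\,\cN(x)\,,\label{eq:kint}\\
\cN(x)=x\bar x\,|F|^2+\frac{M^2}{2(p^+)^2}\Big(|\bar xF_\Sigma|^2+|\bar xF_\Sigma+xF|^2\Big)\,.
\label{eq:N}
\end{gather}
We now apply the Cauchy--Schwarz inequality to (\ref{eq:overlap}) at fixed $x$. With (\ref{eq:Knorm}), (\ref{eq:Bnorm}), (\ref{eq:kint}) and $p^+m_B=S$, we arrive at our main result:
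\be
\boxed{\;|\Delta C_9^g|\le\cP\int_0^1dx\,\sqrt{x\,g(x)\,\cN(x)}\,,\qquad
\cP=\frac{16\,C_2}{3}\,\frac{M}{f_+}\sqrt{\frac{\alpha_sS}{6\pi}}\,.\;}
\label{eq:master}
\ee
No assumption has been made on the form or the phases of the kaon wave functions.

The derivation is linear in the kernel. It therefore also applies to $\Delta C_9^{\rm resc}$, with $\cN_{\rm resc}$ obtained from (\ref{eq:N}) by subtracting from $F$ and $F_\Sigma$ their values at $x=0$. Since $\cN_{\rm resc}=O(x^2)$, soft gluons decouple from this term.

A last application of Cauchy--Schwarz, now in $x$, leaves only moments of $g$:
\begin{align}
|\Delta C_9^{\rm resc}|&\le\cP\sqrt{I_{\rm resc}\,\mom{x^3}}\,,&
I_{\rm resc}&=\int_0^1dx\,\frac{\cN_{\rm resc}(x)}{x^2}\,,\label{eq:resc}\\
|\Delta C_9^{g}|&\le\cP\sqrt{I_\xi\,\big(\mom{x}+\xi\mom{x^3}\big)}\,,&
I_\xi&=\int_0^1dx\,\frac{\cN(x)}{1+\xi x^2}\,.\label{eq:tot}
\end{align}
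The second bound holds for any $\xi\ge0$. For $\xi=0$, the momentum sum rule $\mom{x}\le1$ gives $|\Delta C_9^g|\le\cP\sqrt{I_0}$, which needs no information on the gluon distribution at all.

\section{Numerical results and comparison with hadronic models}

The gluon momentum fraction of the kaon at $2$~GeV has been computed on the lattice, with results $\mom{x}=0.42(7)$~\cite{ETMC} and $0.557(64)$~\cite{MSU}. Reference~\cite{MSU} also finds $\mom{x^3}/\mom{x}=0.0277(46)$, at one lattice spacing and a pion mass of $310$~MeV. We adopt the larger momentum fraction and use
\be
\mom{x}=0.56\,,\qquad\mom{x^3}=0.016\,.
\ee
The other inputs are:
\begin{itemize}
\item $M=2$~GeV, $\alpha_s=0.30$, $C_2=1.1$, $m_c=1.5$~GeV and $m_B=5.28$~GeV;
\item $f_+(q^2)=0.332/(1-q^2/m_{B_s^*}^2)$, normalized to the lattice value at $q^2=0$~\cite{HPQCD};
\item $|V|=0.0407$, $\tau_B=1.517$~ps and ${\mathcal B}(b\to c\bar cs)=0.23$~\cite{KLR};
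\item ${\mathcal B}(B\to DD_s^*)+{\mathcal B}(B\to D^*D_s)=1.54\%$, as in~\cite{IPT1}. These $P$-wave modes are purely parity conserving.
\end{itemize}

The integrands follow from the elementary functions (\ref{eq:closed}). We evaluated the integrals by hand with Simpson's rule in the variable $\sqrt{|x-x_0|}$, which removes the threshold cusp, using four intervals on each side of $x_0$. For example, at $q^2=0$ the nodes and values are
\[
\begin{array}{c|ccccccccc}
x&0&0.141&0.242&0.303&0.323&0.365&0.492&0.704&1\\\hline
(4m_c^2)^2\cN_{\rm resc}/x^2&0.024&0.039&0.066&0.130&0.322&0.239&0.113&0.039&0.004
\end{array}
\]
The results are collected in Table~\ref{tab:res}.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
$q^2$ [GeV$^2$]&0&2&4\\\hline\hline
$\Phi(t)$&0.021&0.066&0.305\\
$\sum|\rho_i|$, for $DD_s^*$ and $D^*D_s$&0.14&0.22&0.41\\
$\sum|\rho_i|$, for all channels&0.40&0.61&1.1\\\hline\hline
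$\cP/4m_c^2$&2.62&2.35&2.09\\
$(4m_c^2)^2I_{\rm resc}$&0.072&0.158&0.43\\
$(4m_c^2)^2I_{25}$&0.0088&0.0157&0.032\\
$(4m_c^2)^2I_0$&0.035&0.056&0.098\\\hline
$|\Delta C_9^{\rm resc}|$&\textbf{0.09}&\textbf{0.12}&\textbf{0.17}\\
$|\Delta C_9^{g}|$, with $\xi=25$&0.24&0.29&0.37\\
$|\Delta C_9^{g}|$, using only $\mom{x}\le1$&0.49&0.56&0.65
\end{tabular}
\caption{Upper bounds and their ingredients. The top block refers to the absorptive part, Eqs.~(\ref{eq:exact}) and (\ref{eq:FLmom}). The rest refers to the complex one-gluon amplitude, Eqs.~(\ref{eq:resc}) and (\ref{eq:tot}).}
\label{tab:res}
\end{table}

Relative to $C_9^{\rm SM}\approx4.1$, the rescattering term is at most $2$--$4\%$ for $q^2\le4~{\rm GeV}^2$. This limit covers all channels and all phases, and it is smaller than the $8$--$10\%$ of~\cite{IPT1,Tinari} by a factor of two to four. With the subtraction term included, the limit is $6$--$9\%$. The $20\%$ effect allowed by the tuned scenario of~\cite{IPT2} exceeds even this by more than a factor of two. The last row of the table shows that one-gluon emission could not give $|\Delta C_9|=1$ even if gluons carried the entire momentum of the kaon.

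The exact inequality (\ref{eq:exact}) is numerically weaker, and it is informative only for $q^2\lesssim2~{\rm GeV}^2$. Its value is that the exclusive amplitude is not expanded at all. It therefore limits the absorptive part from multi-gluon exchange, and from any hadronic resonance near $m_B$, in terms of two inclusive quantities. Any hadronic model must satisfy it.

The dependence on the inputs can be read off from the formulae. The bounds on $\sum|\rho_i|$ and $|\Delta C_9^{\rm resc}|$ scale as $\mom{x^3}^{1/2}$. The hardest pion fit quoted in~\cite{Salas} has $\mom{x^3}/\mom{x}=0.048$, and it would raise them by $30\%$. The one-gluon bounds grow with $M$ at a rate between $M$ and $M^2$. The most sensitive parameter is the charm mass: at $q^2=0$ the bound on $\sum|\rho_i|$ scales as $m_c^{-5}$, and that on $|\Delta C_9^{\rm resc}|$ roughly as $m_c^{-4}$. Radiative corrections to $\hat F_L$ enter (\ref{eq:exact}) under the square root.

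We close with the limits of the analysis. The bound on the real part is a leading-order statement. It omits operators with two or more gluons attached to the loop, terms of second order in $k_\perp$, and corrections of relative order $\alpha_s$ and $\Lambda_{\rm QCD}/m_b$. We have not bounded the real part of these contributions. The bound also assumes that perturbation theory describes $sg$ pairs heavier than $M$. When it is combined with the two-loop result, the calculable part of that result from the region (\ref{eq:cut}) should be removed. The expansion deteriorates as $q^2$ approaches $4m_c^2$, which is why we stop at $4~{\rm GeV}^2$. Photon emission from light quarks, the high-$q^2$ region and $B\to K^*\llpair$ are not covered. Within these limits, charm rescattering is too small to explain the low-$q^2$ tension in $B\to K\llpair$, and better lattice determinations of $\mom{x^3}$ will directly sharpen this statement.

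\begin{thebibliography}{99}
\bibitem{LHCb} LHCb Collaboration, arXiv:1403.8044; arXiv:1512.04442; arXiv:2603.12477.
\bibitem{fits} M.~Bordone, G.~Isidori, S.~M\"achler and A.~Tinari, arXiv:2401.18007; M.~Bordone, G.~Isidori and A.~Tinari, arXiv:2607.09458.
\bibitem{Ciuchini} M.~Ciuchini et al., arXiv:2212.10516; arXiv:2607.03531.
\bibitem{BFS} M.~Beneke, T.~Feldmann and D.~Seidel, hep-ph/0106067.
\bibitem{AGV} H.~M.~Asatrian, C.~Greub and J.~Virto, arXiv:1912.09099.
\bibitem{KMPW} A.~Khodjamirian, T.~Mannel, A.~A.~Pivovarov and Y.-M.~Wang, arXiv:1006.4945.
\bibitem{GvDV} N.~Gubernari, D.~van Dyk and J.~Virto, arXiv:2011.09813.
\bibitem{MM} N.~Mahajan and D.~Mishra, arXiv:2409.00181.
\bibitem{anom} S.~Mutke, M.~Hoferichter and B.~Kubis, arXiv:2406.14608; A.~Gopal and N.~Gubernari, arXiv:2412.04388.
\bibitem{HKM} M.~Hoferichter, B.~Kubis and S.~Mutke, arXiv:2604.01284.
\bibitem{IPT1} G.~Isidori, Z.~Polonsky and A.~Tinari, Phys.\ Rev.\ D 111 (2025) 093007, arXiv:2405.17551.
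\bibitem{Tinari} A.~Tinari, arXiv:2411.01622.
\bibitem{IPT2} G.~Isidori, Z.~Polonsky and A.~Tinari, Eur.\ Phys.\ J.\ C 85 (2025) 1221, arXiv:2507.17824.
\bibitem{ACLM} P.~Alvarez-Cartelle, B.~Capdevila, E.~Lunghi and J.~Matias, arXiv:2605.06567.
\bibitem{MdRS} B.~R.~Martin, E.~de Rafael and J.~Smith, Phys.\ Rev.\ D 2 (1970) 179.
\bibitem{GPD} B.~Pire, J.~Soffer and O.~Teryaev, hep-ph/9804284; M.~Diehl, T.~Feldmann, R.~Jakob and P.~Kroll, hep-ph/0009255.
\bibitem{PGF} E.~Witten, Nucl.\ Phys.\ B 104 (1976) 445; M.~Gl\"uck and E.~Reya, Phys.\ Lett.\ B 83 (1979) 98.
\bibitem{VVA} L.~Rosenberg, Phys.\ Rev.\ 129 (1963) 2786; S.~L.~Adler, Phys.\ Rev.\ 177 (1969) 2426.
\bibitem{local} M.~B.~Voloshin, hep-ph/9612483; G.~Buchalla, G.~Isidori and S.-J.~Rey, hep-ph/9705253.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys.\ Rev.\ D 22 (1980) 2157.
\bibitem{ETMC} C.~Alexandrou et al.\ (ETMC), arXiv:2405.08529.
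\bibitem{MSU} A.~NieMiera, W.~Good and H.-W.~Lin, arXiv:2506.03002.
\bibitem{HPQCD} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, arXiv:2207.12468.
\bibitem{KLR} F.~Krinner, A.~Lenz and T.~Rauh, arXiv:1305.5390.
\bibitem{Salas} A.~Salas-Chavira, Z.~Fan and H.-W.~Lin, arXiv:2112.03124.
\end{thebibliography}

\end{document}
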